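\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\iu}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\su}{\mathrm{su}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bs}{\mathbf s}
\newcommand{\bx}{\mathbf x}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\bla}{\boldsymbol\lambda}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\brho}{\boldsymbol\rho}

\title{A triangular basis for the open supersymmetric\\ Haldane--Shastry spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

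\begin{document}
\maketitle

\begin{abstract}
  We give an elementary proof of the description by motifs, due to Carrasco, Finkel,
  Gonz\'alez-L\'opez and Rodr\'\i guez, of the spectrum of the $\su(m|n)$ Haldane--Shastry chain
  of $BC_N$ type. To each bond vector we attach a spin state, obtained by symmetrizing one
  monomial and evaluating it at the chain sites. The leading term algorithm for symmetric
  polynomials shows that these states form a basis in which the Hamiltonian is triangular, with
  the motif energies on the diagonal. The argument holds for all values of the parameters, and
  needs no strong coupling limit, partition function or Schur polynomial. The closed formula for
  the generalized partition function and its expansion in super Schur polynomials follow from it
  in a few lines.
\end{abstract}

\section{Introduction}\label{sec.intro}

The spin chain of Haldane~\cite{Ha88} and Shastry~\cite{Sh88} has long-range interactions and yet
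a very simple spectrum. Each level is labeled by a binary sequence, or motif, and its energy is a
sum of contributions from the nonzero digits~\cite{HHTBP92,BGHP93}. The degeneracies count Young
tableaux on border strips, so that the chain is isospectral to a classical vertex
model~\cite{KKN97,BBHS07,BBH10}.

The open version of the chain is attached to the $BC_N$ root system~\cite{BPS95,EFGR05}. Its
motifs were found in Ref.~\cite{BFG16} for trivial spin reversal operators, and by Carrasco,
Finkel, Gonz\'alez-L\'opez and Rodr\'\i guez~\cite{CFGR20} for the general $\su(m|n)$ model. The
proof in the latter work has four stages. One first solves the spin and scalar Sutherland models
of $BC_N$ type. The chain's partition function is then obtained as the strong coupling limit of
the quotient of their partition functions, by Polychronakos's freezing trick~\cite{Po93,Po94}. A
multivariate extension of the result is next expanded in determinants of super Schur type, and
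these are finally shown by induction to count tableaux with one fixed box. Finkel and
Gonz\'alez-L\'opez~\cite{FG22} later included chemical potentials along the same route, which is
the only one we know of for the general model.

Our purpose here is to replace these four stages by the construction of a basis in which the
Hamiltonian is triangular. We consider invariant Laurent polynomials with values in the spin space.
Evaluation at the chain sites maps them onto that space, and turns a certain first-order operator
into the Hamiltonian. The polynomials are generated, over the scalar invariants, by $(m+n)^N$
elements, one for each bond vector. Since this number is the dimension of the spin space, the
values of the generators form a basis, and the energies can be read off from their leading terms.
The only analytic input is the differential equation of the Jacobi polynomials, together with the
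location of their zeros.

The ingredients of this argument are not new. Our first-order operator is the coefficient of the
coupling constant in the gauge-transformed Sutherland Hamiltonian with exchange terms, whose
triangularity is well known~\cite{Su72,BGHP93,EFGR05}. The evaluation of polynomial wave functions
at the sites is a standard tool for the closed chain and its
deformations~\cite{BGHP93,Ug95,LPS22}. The closest work in this direction is that of Lamers and
Serban~\cite{LS22}, who span the spin space of the closed chain by evaluated wedge products. The
disappearance of derivative terms at the equilibrium also underlies the treatments of freezing in
Refs.~\cite{LRS24,Ch24}. Finally, our generators are a spin-valued version of the descent
monomials of Garsia and Stanton~\cite{GS84} (see Steinberg~\cite{St75} for Laurent polynomials).
The reduction to them is Gauss's algorithm for symmetric polynomials, used much as in the
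straightening laws of Refs.~\cite{Al94,ABR05}. What we add is the observation that these tools
together yield the whole spectrum with its multiplicities.

The model and the result are stated in Section~\ref{sec.model}, and the proof occupies
Section~\ref{sec.spec}. In Section~\ref{sec.motif} we restate the result in terms of tableaux. The
remaining sections are not needed for the proof: Section~\ref{sec.PF} recovers the formulas for the
generalized partition function, Section~\ref{sec.exa} works out an example, and
Section~\ref{sec.conc} contains some closing comments.

\section{The model}\label{sec.model}

Fix $\beta,\beta'>0$, and let $P=P_N^{(\beta-1,\beta'-1)}$ be the Jacobi polynomial of degree $N$.
We recall \cite[Thm.~3.3.1 and Eq.~(4.2.1)]{Sz75} that $P$ has $N$ distinct zeros
$u_j=\cos2\theta_j$ with $0<\theta_j<\pi/2$, and that
\begin{equation}\label{ode}
  (1-u^2)P''=\big[\beta(1+u)-\beta'(1-u)\big]P'-N(N+\beta+\beta'-1)P .
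\end{equation}
Each site carries $m$ bosonic and $n$ fermionic states, so that the spin space is
$\cS=(\mathbb C^{m+n})^{\otimes N}$. The Hamiltonian of Ref.~\cite{CFGR20} is
\begin{equation}\label{H}
  H=\frac14\sum_{i<j}\bigg(\frac{1-S_{ij}}{\sin^2(\theta_i-\theta_j)}
  +\frac{1-S_iS_jS_{ij}}{\sin^2(\theta_i+\theta_j)}\bigg)
  +\frac18\sum_i\bigg(\frac{\beta}{\sin^2\theta_i}+\frac{\beta'}{\cos^2\theta_i}\bigg)(1-S_i).
\end{equation}
Here $S_{ij}$ exchanges the spins at the sites $i$ and $j$, and multiplies the state by the sign of
the induced permutation of the fermions. The operator $S_i$ acts at the site $i$. It reverses the
order of the $m$ bosonic basis states and multiplies them by a sign $\vep$, and does the same to
the $n$ fermionic ones with a sign $\vep'$.

The eigenvalue $+1$ of this one-site involution has $m_\vep$ bosonic and $n_{\vep'}$ fermionic
independent eigenvectors, where $m_+=\lceil m/2\rceil$, $m_-=\lfloor m/2\rfloor$, and likewise for
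$n$. Set $\kappa=m_\vep+n_{\vep'}$. We pass to an orthonormal basis $\ket1,\dots,\ket{m+n}$ of
eigenvectors of the involution, each one bosonic or fermionic, numbered in any way such that the
first $\kappa$ have eigenvalue $+1$. This does not alter the form of $S_{ij}$. Let $B$ and $F$ be
the sets of bosonic and fermionic labels. The product basis $\ket\bs$ of $\cS$ is indexed by the
\emph{bond vectors} $\bs=(s_1,\dots,s_N)\in(B\cup F)^N$, and
\[
  S_i\ket\bs=\ket\bs\quad\text{if }s_i\le\kappa,\qquad
  S_i\ket\bs=-\ket\bs\quad\text{if }s_i>\kappa .
\]
The operators $S_{ij}$ and $S_i$ generate the usual unitary representation $w\mapsto S_w$ of the
group $W$ of signed permutations on a graded tensor product. In particular, $H$ is self-adjoint.
We have $S_w\ket\bs=\pm\ket{w\bs}$, where $w\bs$ is $\bs$ rearranged by the permutation underlying
$w$.

The \emph{motif} of a bond vector $\bs$ is the sequence $\delta_1(\bs),\dots,\delta_N(\bs)$ given by
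\begin{equation}\label{delta}
  \delta_i(\bs)=\begin{cases}1,&s_i>s_{i+1}\text{ or }s_i=s_{i+1}\in F,\\0,&\text{otherwise}\end{cases}
  \quad(i<N),\qquad
  \delta_N(\bs)=\begin{cases}1,&s_N>\kappa,\\0,&s_N\le\kappa.\end{cases}
\end{equation}
With $\bar\beta=(\beta+\beta')/2$ and $\rho_j=\bar\beta+N-j$, the dispersion relation is
\[
  \cE(i)=\rho_1+\dots+\rho_i=\tfrac12\,i\,(2\bar\beta+2N-i-1).
\]
We shall prove the main result of Ref.~\cite{CFGR20} in the following form.

\medskip\noindent\textbf{Theorem.}
\emph{For all $N\ge1$, $m,n\ge0$ with $m+n\ge1$, $\beta,\beta'>0$ and $\vep,\vep'=\pm$, the
eigenvalues of $H$, repeated according to their multiplicity, are the $(m+n)^N$ numbers}
\begin{equation}\label{Es}
  E(\bs)=\sum_{i=1}^N\delta_i(\bs)\,\cE(i),\qquad \bs\in(B\cup F)^N .
\end{equation}

\section{Spectrum of the chain}\label{sec.spec}

\subsection{Auxiliary operator}

Let $\cL$ be the space of Laurent polynomials in $z_j=\e^{2\iu x_j}$ ($1\le j\le N$), spanned by the
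monomials $z^\bp=\e^{2\iu\bp\cdot\bx}$ with $\bp\in\mathbb Z^N$. The group $W$ acts on it by
$(P_wg)(\bx)=g(w^{-1}\bx)$, i.e., $P_wz^\bp=z^{w\bp}$. We denote by $\cM$ the space of elements of
$\cL\otimes\cS$ fixed by every $P_w\otimes S_w$, and by $\Lambda=\sum_wP_w\otimes S_w$ the
symmetrizer, which takes values in $\cM$.

The Hamiltonian can be written as $H=\sum_tc_t(1-S_{w_t})/\sin^2t(\bth)$, where $t$ runs over the
affine functions in the following table (with $i<j$) and $w_t\in W$ is a reflection.
\[
  \begin{array}{c|c|c|c|c|c}
    t&w_t&c_t&\partial_t&\nu_t(\bp)&\e^{2\iu t}\\\hline
    x_i-x_j&x_i\leftrightarrow x_j&1/4&(\partial_i-\partial_j)/2&p_i-p_j&z_i/z_j\\
    x_i+x_j&x_i\leftrightarrow-x_j&1/4&(\partial_i+\partial_j)/2&p_i+p_j&z_iz_j\\
    x_i&x_i\mapsto-x_i&\beta/8&\partial_i&2p_i&z_i\\
    x_i-\pi/2&x_i\mapsto-x_i&\beta'/8&\partial_i&2p_i&-z_i
  \end{array}
\]
The auxiliary operator, which acts on the coordinates only, is
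\[
  D=\sum_tc_tD_t,\qquad D_t=\frac{1-P_{w_t}}{\sin^2t}-2\cot t\,\partial_t .
\]
We need three facts about it and about evaluation at $\bth=(\theta_1,\dots,\theta_N)$:
\begin{enumerate}[({A}1)]
\item $D_tz^\bp$ equals $2|\nu_t(\bp)|z^\bp$ plus a linear combination of monomials whose
  exponents lie strictly between $\bp$ and $w_t\bp$ on the segment joining them. Moreover,
  $D\cM\subset\cM$.
\item $(D\Phi)(\bth)=H\,\Phi(\bth)$ for all $\Phi\in\cM$.
\item Every vector of $\cS$ is of the form $\Phi(\bth)$ with $\Phi\in\cM$.
\end{enumerate}

\emph{Proof of} (A1). Put $y=\e^{2\iu t}$ and $\nu=\nu_t(\bp)$. In each row of the table
$\partial_tz^\bp=\iu\nu z^\bp$ and $z^{w_t\bp}=y^{-\nu}z^\bp$. For $\nu\ge0$, the expansions
$\sin^{-2}t=-4\sum_{l\ge1}l\,y^{-l}$ and $\cot t=\iu\,(1+2\sum_{l\ge1}y^{-l})$, valid for $|y|>1$,
give the identity of rational functions
\[
  z^{-\bp}D_tz^\bp=\frac{1-y^{-\nu}}{\sin^2t}-2\iu\nu\cot t=2\nu+4\sum_{0<l<\nu}(\nu-l)\,y^{-l}.
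\]
The case $\nu<0$ follows by changing the signs of both $\nu$ and $t$. This proves the first claim,
and hence $D\cL\subset\cL$. The group $W$ permutes the functions $t$ up to signs and multiples of
$\pi$, which do not affect $D_t$, and it preserves the weights $c_t$. Thus $D$ commutes with every
$P_w$, and $D\cM\subset\cM$.

\emph{Proof of} (A2). On $\cM$ we have $P_{w_t}=S_{w_t}$, so the terms of $D$ without derivatives
give $H$ at $\bx=\bth$. The other terms add up to $-\frac14\sum_jA_j(\bx)\partial_j$, where
\[
  A_j(\bx)=\sum_{k\ne j}\big[\cot(x_j-x_k)+\cot(x_j+x_k)\big]+\beta\cot x_j-\beta'\tan x_j .
\]
At $\bx=\bth$ the bracket equals $2\sin2\theta_j/(u_k-u_j)$. Since
$P''(u_j)/P'(u_j)=2\sum_{k\ne j}(u_j-u_k)^{-1}$, Eq.~\eqref{ode} yields
\[
  A_j(\bth)\sin2\theta_j=-(1-u_j^2)\frac{P''(u_j)}{P'(u_j)}+\beta(1+u_j)-\beta'(1-u_j)=0 .
\]
(These are Stieltjes's equations for the zeros of $P$.)

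\emph{Proof of} (A3). The $2N$ numbers $\e^{\pm2\iu\theta_j}$ are distinct, so the points $w\bth$
have distinct coordinates $z$. By interpolation there is a $g\in\cL$ with $g(\bth)=1$ and
$g(w\bth)=0$ for $w\ne1$. For any $v\in\cS$, the value of $\Lambda(g\otimes v)$ at $\bth$ is $v$.

\subsection{Leading terms}

We compare exponents, and also bond vectors, in the lexicographic order $<$. Given a nonzero
$\Phi\in\cL\otimes\cS$, consider the terms $z^\bp\ket\bs$ that occur in it. Choose the greatest
$\bp$, and for this $\bp$ the least $\bs$. We call $(\bp,\bs)$ the \emph{leading pair} of $\Phi$,
and $\bp$ its \emph{degree}. A pair is \emph{admissible} if
\begin{equation}\label{adm}
  p_i-p_{i+1}\ge\delta_i(\bs)\qquad(1\le i\le N,\quad p_{N+1}:=0).
\end{equation}
Up to the ordering conventions, these are the labels of the spin Sutherland states
in~\cite{CFGR20}. We shall use the following properties:
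\begin{enumerate}[(B1)]
\item The leading pair of a nonzero $\Phi\in\cM$ is admissible.
\item If $(\bp,\bs)$ is admissible, it is the leading pair of $\Lambda(z^\bp\ket\bs)$.
\item If $\Phi\in\cM$ has degree $\bp$, all exponents in $D\Phi-(\brho\cdot\bp)\Phi$ are less than
  $\bp$.
\end{enumerate}

\emph{Proof of} (B1). The set of pairs occurring in $\Phi$ is stable under $W$, so the leading pair
has $p_1\ge\dots\ge p_N\ge0$. It remains to see that $p_i=p_{i+1}$ forces $\delta_i(\bs)=0$. For
$i<N$, apply the transposition of $i$ and $i+1$ to $\Phi$. If $s_i>s_{i+1}$ it produces a smaller
bond vector with the same exponent. If $s_i=s_{i+1}\in F$ it shows that the coefficient of
$z^\bp\ket\bs$ is its own negative. Both are impossible. For $i=N$, the reversal of the last site
excludes $s_N>\kappa$ in the same way.

\emph{Proof of} (B2). Since $\bp$ is nonincreasing and nonnegative, $w\bp\le\bp$ for all $w$.
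Equality means that $w$ permutes the sites within the blocks on which $\bp$ is constant, and
changes signs only where $\bp$ vanishes. By~\eqref{adm}, on each block $\bs$ is nondecreasing and
has no repeated fermion, and where $\bp$ vanishes its entries are at most $\kappa$. Hence
$w\bp=\bp$ implies $w\bs\ge\bs$. If also $w\bs=\bs$, then $w$ moves no fermion and reverses no
entry greater than $\kappa$, so that $S_w\ket\bs=\ket\bs$. The term $z^\bp\ket\bs$ therefore does
not cancel.

\emph{Proof of} (B3). If an exponent $\bp'$ occurs in $\Phi$, so does $w_t\bp'$. Both are at most
$\bp$, so every point strictly between them is less than $\bp$. By (A1), $D\Phi$ has no exponent
greater than $\bp$, and its coefficient of $z^\bp$ is that of $\Phi$ multiplied by
\[
  \sum_t2c_t|\nu_t(\bp)|=\sum_{i<j}p_i+\bar\beta\sum_ip_i=\brho\cdot\bp .
\]

\subsection{Computation of the spectrum}

For each bond vector $\bs$, let $\bla(\bs)$ be the exponent for which all the
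inequalities~\eqref{adm} are equalities:
\[
  \lambda_j(\bs)=\sum_{i=j}^N\delta_i(\bs),\qquad\text{so that}\qquad\brho\cdot\bla(\bs)=E(\bs).
\]
We define
\begin{equation}\label{psi}
  \Phi_\bs=\Lambda\big(z^{\bla(\bs)}\ket\bs\big),\qquad
  \psi_\bs=\Phi_\bs(\bth)=\sum_{w\in W}\e^{2\iu\,\bth\cdot w\bla(\bs)}S_w\ket\bs .
\end{equation}
By (B2), the leading pair of $\Phi_\bs$ is $(\bla(\bs),\bs)$. We claim that
\begin{equation}\label{span}
  \Phi\in\cM\text{ has degree }\bp\quad\Longrightarrow\quad
  \Phi(\bth)\in\operatorname{span}\{\psi_{\bs'}:\bla(\bs')\le\bp\}.
\end{equation}
Indeed, let $(\bp,\bs)$ be the leading pair of $\Phi$. By (B1), the vector $\bmu=\bp-\bla(\bs)$ is
nonincreasing and nonnegative. Thus $\bla(\bs)\le\bp$, and the invariant scalar
$g=\sum_wz^{w\bmu}$ has greatest exponent $\bmu$. The lexicographic order is preserved by
translations, so $g\,\Phi_\bs\in\cM$ has leading pair $(\bp,\bs)$. Subtract from $\Phi$ the
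multiple of $g\,\Phi_\bs$ that cancels its leading term, and repeat. Each step either lowers the
degree, or keeps it and raises the bond vector. There are finitely many bond vectors, and the
nonnegative exponents are well ordered, so we reach zero in finitely many steps. At $\bx=\bth$ each
subtracted term becomes a multiple of some $\psi_{\bs'}$ with $\bla(\bs')\le\bp$, which
proves~\eqref{span}.

By (A3) and~\eqref{span}, the states $\psi_\bs$ span $\cS$. There are $(m+n)^N=\dim\cS$ of them, so
they form a basis. By (A1) and (B3), $D\Phi_\bs-E(\bs)\Phi_\bs$ belongs to $\cM$, and is zero or has
degree less than $\bla(\bs)$. Evaluating at $\bth$ and using (A2) and~\eqref{span}, we obtain
\begin{equation}\label{tri}
  H\psi_\bs-E(\bs)\psi_\bs\in\operatorname{span}\{\psi_{\bs'}:\bla(\bs')<\bla(\bs)\}.
\end{equation}
When the basis is arranged by increasing $\bla(\bs)$, the matrix of $H$ is therefore triangular
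with diagonal entries $E(\bs)$. This proves the Theorem.\qed

\begin{rem}
  As $H$ is self-adjoint, the Gram--Schmidt process applied to the states~\eqref{psi} in this order
  produces an orthogonal basis of eigenvectors.
\end{rem}

\section{$BC_N$-type motifs and border strips}\label{sec.motif}

In Ref.~\cite{CFGR20} the Theorem is also phrased in terms of tableaux. Let $\bk=(k_1,\dots,k_r)$
be a composition of $N+1$, with partial sums $K_i=k_1+\dots+k_i$. The border strip
$\langle k_1,\dots,k_r\rangle$ consists of $N+1$ boxes, where box $i+1$ lies to the left of box $i$
if $i\in\{K_1,\dots,K_{r-1}\}$, and below it otherwise. A supersymmetric tableau is a filling of
the boxes with labels in $B\cup F$, nondecreasing along rows and down columns, with no boson
repeated in a row and no fermion repeated in a column. In a \emph{starred} tableau the last box
holds instead a fixed symbol $*$, treated as a boson of value $\kappa$. The rules of
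Ref.~\cite{CFGR20} read as follows:
\begin{enumerate}[(R1)]
\item The spectrum of $H$ is made up of multiplets indexed by the compositions $\bk$ of $N+1$, with
  energies $\sum_{i=1}^{r-1}\cE(K_i)$.
\item The size of the multiplet $\bk$, which may be zero, is the number of starred tableaux of
  shape $\langle k_1,\dots,k_r\rangle$.
\end{enumerate}
To check them, fill the boxes with $s_1,\dots,s_N,*$ in order. By~\eqref{delta}, the tableau
condition on the boxes $i$ and $i+1$ says that $\delta_i(\bs)=1$ if they share a row, and that
$\delta_i(\bs)=0$ if they share a column. Thus every bond vector gives a starred tableau of exactly
one shape, namely the one with $\{K_1,\dots,K_{r-1}\}=\{i:\delta_i(\bs)=1\}$. The rules are
therefore just Eq.~\eqref{Es} with the bond vectors grouped by motif.

\section{Generalized partition function}\label{sec.PF}

Assign a variable $\xi_a$ to each label $a$, and let
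$\Xi\ket\bs=\xi_{s_1}\cdots\xi_{s_N}\ket\bs$. The operator $\Xi$ commutes with every $S_w$, so
each $\psi_\bs$ is an eigenvector of $\Xi$ with the same eigenvalue as $\ket\bs$. From~\eqref{tri}
we get
\begin{equation}\label{Z}
  \cZ:=\operatorname{tr}\big(q^H\,\Xi\big)=\sum_\bs q^{E(\bs)}\xi_{s_1}\cdots\xi_{s_N}.
\end{equation}
For $\xi_a=1$ and $q=\e^{-1/T}$ this is the ordinary partition function. We now show that $\cZ$ is
the generalized partition function of Ref.~\cite{CFGR20}, and recover its expansion. In this
section $\bk$ is a composition of $N$.

Call a sequence of $k$ labels a \emph{column} if it is nondecreasing and repeats no fermion. The
generating polynomial $C_k$ of the columns is the supersymmetric elementary function defined by
\[
  \sum_{k\ge0}C_k\,\tau^k=\prod_{a\in F}(1+\tau\xi_a)\prod_{a\in B}(1-\tau\xi_a)^{-1}.
\]
Let $C_{k,0}$ be the same function of $\xi_1,\dots,\xi_\kappa$ alone, and $C_{k,1}=C_k-C_{k,0}$.
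These two polynomials count the columns whose last entry is at most $\kappa$ and greater than
$\kappa$, respectively. Write $q_i=q^{\cE(i)}$, substitute
$q_i^{\delta_i}=q_i+(1-q_i)(1-\delta_i)$ in~\eqref{Z} for each $i<N$, and expand. Choosing the first
summand exactly at $K_1,\dots,K_{r-1}$ forces $\delta_i=0$ for all other $i<N$, and so cuts $\bs$
into $r$ independent columns. Hence
\begin{equation}\label{Zclosed}
  \cZ=\sum_\bk\big(C_{k_r,0}+q_NC_{k_r,1}\big)\prod_{i=1}^{r-1}q_{K_i}C_{k_i}
  \prod_{j\notin\{K_1,\dots,K_r\}}(1-q_j),
\end{equation}
with $1\le j\le N$ in the last product. This is the expression taken as the definition of $\cZ$
in~\cite{CFGR20}.

We can instead group the terms of~\eqref{Z} by motif. Let $T_\alpha(\bk)$ be the sum of
$\xi_{s_1}\cdots\xi_{s_N}$ over the bond vectors with $\delta_N=\alpha$ and
$\{i<N:\delta_i=1\}=\{K_1,\dots,K_{r-1}\}$. Then
\begin{equation}\label{Zschur}
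  \cZ=\sum_\bk\big(T_0(\bk)+q_NT_1(\bk)\big)\,q_{K_1}\cdots q_{K_{r-1}}.
\end{equation}
Clearly $T_\alpha(k)=C_{k,\alpha}$. When a column is appended to a bond vector, the digit of the
motif at the junction is either $1$ or $0$, and so for $r\ge2$
\[
  C_{k_r,\alpha}\,(T_0+T_1)(k_1,\dots,k_{r-1})
  =T_\alpha(k_1,\dots,k_r)+T_\alpha(k_1,\dots,k_{r-2},k_{r-1}+k_r).
\]
Now consider the $r\times r$ determinant with entries $C_{K_r-K_{r-b},\alpha}$ in the first row and
$C_{K_{r+1-a}-K_{r-b}}$ in the row $a\ge2$, where $b$ is the column index, $K_0=0$, and $C_k=0$ for
$k<0$. Expansion along its first column gives the same recursion, so it equals $T_\alpha(\bk)$.
These determinants are the two $BC_N$-type super Schur polynomials of Ref.~\cite{CFGR20},
and~\eqref{Zschur} is the expansion obtained there.

\begin{rem}
  Equation~\eqref{Z} exhibits all $m+n$ variables as fugacities of conserved particle numbers. The
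  chemical potentials of Ref.~\cite{FG22} correspond to giving equal fugacities to the even and odd
  combinations of two states exchanged by spin reversal.
\end{rem}

\section{Example}\label{sec.exa}

Take the $\su(1|1)$ chain with $\vep=+$ and $\vep'=-$, so that $\kappa=1$, $B=\{1\}$ and
$F=\{2\}$. Here $\delta_i(\bs)=1$ exactly when $s_i=2$. Every motif thus occurs once, and the
partition function is $\prod_{i=1}^N(1+q^{\cE(i)})$, as found in~\cite{CFGR20}.

For $N=2$ the bond vectors $11$, $21$, $12$, $22$ have exponents $\bla=(0,0)$, $(1,0)$, $(1,1)$,
$(2,1)$. Up to nonzero factors, the basis~\eqref{psi} consists of $\ket{11}$, $\ket{22}$ and
\[
  \psi_{21}=\sin2\theta_1\ket{21}+\sin2\theta_2\ket{12},\qquad
  \psi_{12}=\sin2\theta_1\cos2\theta_2\ket{21}+\cos2\theta_1\sin2\theta_2\ket{12}.
\]
When $\beta=\beta'=1/2$ the sites are $\theta_1=\pi/8$ and $\theta_2=3\pi/8$, and
\[
  H=\tfrac12(1-S_{12})+\tfrac14(1-S_1S_2S_{12})+\tfrac12(2-S_1-S_2).
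\]
The states $\ket{11}$, $\ket{21}+\ket{12}$, $\ket{21}-\ket{12}$ and $\ket{22}$ have energies $0$,
$3/2$, $2$ and $7/2$. This agrees with~\eqref{Es}, since $\cE(1)=3/2$ and $\cE(2)=2$.

\section{Conclusions and outlook}\label{sec.conc}

We have derived the spectrum of the open supersymmetric Haldane--Shastry chain directly from its
Hamiltonian, by means of an explicit triangular basis. In this derivation a motif lists the
successive differences of the least exponent that can accompany a bond vector in the leading term
of an invariant polynomial. The starred box expresses the condition imposed by spin reversal when
the last entry of the exponent vanishes.

The basis~\eqref{psi} is in general not orthogonal, and it would be interesting to carry out its
orthogonalization in closed form. By~\eqref{tri}, it also defines an $H$-invariant filtration of the
spin space indexed by the motifs. This filtration may be of use in constructing the twisted Yangian
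symmetry whose existence is suggested in Ref.~\cite{CFGR20}.

\end{document}
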